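\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\DeclareMathOperator{\cml}{cml}
\newcommand{\rcml}{\cml^{\downarrow}}

\title{Heavy Parts: \\ Short Proofs for Reduced Component Max-Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Chang, Duron, Geniet, and Kwon showed that \textsc{$\sigma$-Neighborhood} (which includes \textsc{Maximum Independent Set} and \textsc{Maximum Induced Matching}) and \textsc{Induced Disjoint Paths} are polynomial-time solvable on graphs given with a contraction sequence whose red graphs have bounded component max-leaf.
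We give a short, self-contained proof of both results, with the same time bounds.
It rests on one observation: a part containing many vertices of a bounded-degree solution has no solution vertex in its black neighbors.
A single recurrence then solves both problems.

The same idea gives short proofs of their two collapses in sparse classes.
In particular, graphs of maximum degree $\Delta \ge 1$ and reduced component max-leaf $t$ have treewidth less than $(t+2)\Delta$, where the previous bound was quadratic in~$t$.
\end{abstract}

\section{Introduction}

A contraction sequence\footnote{Definitions are given in Section~\ref{sec:prelim}.} merges the vertices of a graph into larger and larger parts, and its \emph{red graphs} record which pairs of parts are not homogeneous.
Bounding the degree of the red graphs defines twin-width~\cite{tww1}, and bounding other parameters of them defines the \emph{reduced parameters}~\cite{BKW,tww6}.
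Bonnet, Chang, Duron, Geniet, and Kwon~\cite{BCDGK} introduced \emph{reduced component max-leaf}, denoted by $\rcml$, which bounds the number of leaves of the trees found in the red graphs.
It is bounded on classes of bounded clique-width and on unit interval graphs, and it still allows polynomial-time algorithms beyond first-order logic.

Their main algorithmic result concerns the following problem, which comes from the framework of Telle and Proskurowski~\cite{TP}.
For a finite set $\sigma$ of non-negative integers, \textsc{$\sigma$-Neighborhood} asks for a largest $S \subseteq V(G)$ such that all the degrees of $G[S]$ belong to~$\sigma$.

\begin{theorem}[{\cite[Theorem 1.4]{BCDGK}}]\label{thm:sigma}
Given an $n$-vertex graph $G$ with a contraction sequence witnessing $\rcml(G) \le t$, \textsc{$\sigma$-Neighborhood} can be solved in time $n^{O(t\alpha^2)}$, where $\alpha = \max(\sigma \cup \{1\})$.
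\end{theorem}

Here $\alpha=\max(\sigma)$, except that we take $\alpha = 1$ for $\sigma = \{0\}$ so that the exponent does not vanish.
A companion result treats \textsc{Induced Disjoint Paths}.
In this problem we are given pairs $(x_1,y_1),\dots,(x_\ell,y_\ell)$ of vertices, called \emph{terminals}, and we seek an induced $(x_j,y_j)$-path for each $j$, such that these paths are disjoint and no edge joins two of them.

\begin{theorem}[{\cite[Theorem 1.5]{BCDGK}}]\label{thm:idp}
Given an $n$-vertex graph $G$ with a contraction sequence witnessing $\rcml(G) \le t$, \textsc{Induced Disjoint Paths} can be solved in time $n^{O(t)}$.
\end{theorem}

The only proofs of these theorems that we know are the two dynamic programs of~\cite[Section~6]{BCDGK}.
They extend an algorithm for \textsc{Maximum Independent Set}~\cite{tww3}, and their tables are indexed by red-connected sets of parts spanning no black edge.
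Undoing a contraction may create black edges inside such a set.
Each problem thus gets its own notion of separator to remove these edges, a case analysis showing that a suitable separator exists, and a procedure to merge degree counts or pairings of path ends.
For $t \le 2$ one can now go through mim-width instead~\cite{BC-mim}, but mim-width is unbounded already for $t=3$~\cite{BCDGK}.

In this paper, we prove both theorems without any of these steps.
Call a part \emph{heavy} if it contains more than $\alpha$ vertices of the unknown solution.
Two heavy parts are never joined by a black edge, so there is nothing to repair.
Undoing a contraction removes at most one part from the union of the heavy parts, and the algorithm guesses the solution on that part.
To avoid merging, we let each solution vertex carry the list of its neighbors in the solution and, for paths, the index of its path.
Every constraint then sits on a single edge, and distinct components can be solved independently.
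The whole proof consists of Lemmas~\ref{lem:leaves} and~\ref{lem:heavy}, the recurrence of Theorem~\ref{thm:labeling}, and two encodings.

Several ingredients have earlier sources.
Lemma~\ref{lem:leaves} is from~\cite[Section~2.2]{BCDGK}; we include its proof.
That large parts of a biclique-free graph are not joined by black edges is a familiar fact, used for instance in~\cite{BGGHPS}.
In~\cite[Section~4.1]{BCDGK}, red components of large parts serve to build separators.
Our change is to measure parts by their intersection with the solution, which brings this sparse argument to arbitrary graphs.
Dynamic programming over a polynomial family of connected sets, whose neighborhoods contain few solution vertices, is the scheme behind the algorithms based on potential maximal cliques~\cite{BT,FTV} and on containers~\cite{ACPRS}.
No result of these papers is used.

As a by-product, we obtain short proofs of the two collapses established in~\cite{BCDGK}.
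The first improves the bound $4\Delta t(t+2)$ given there.

\begin{theorem}\label{thm:tw}
If $\rcml(G) \le t$ and $\Delta \ge 1$, then every induced subgraph of $G$ of maximum degree at most $\Delta$ has treewidth less than $(t+2)\Delta$.
\end{theorem}

The second was proved using shallow clique minors and subdivided expanders.
We get it by growing a ball of large parts.

\begin{theorem}[{\cite[Theorem 1.2]{BCDGK}}]\label{thm:ws}
Let $s$ be fixed. Every class of $K_{s,s}$-subgraph-free graphs with bounded $\rcml$, or with bounded reduced cutwidth, has polynomial expansion.
\end{theorem}

Section~\ref{sec:algo} proves Theorems~\ref{thm:sigma} and~\ref{thm:idp}, and Section~\ref{sec:sparse} proves the by-products.
We do not revisit the results of~\cite{BCDGK} on transductions, stretch-width, and mim-width.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple graph with vertex set $V$, and $n = |V| \ge 2$.
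For $X \subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X] = X \cup N(X)$.
A subscript indicates neighborhoods in another graph.
We identify connected components with their vertex sets.

\subsection{Contraction sequences}

A \emph{contraction sequence} of $G$ is a sequence $\Pc_n,\dots,\Pc_1$ of partitions of $V$, where $\Pc_n$ consists of singletons and $\Pc_i$ arises from $\Pc_{i+1}$ by merging two sets.
Thus $\Pc_1 = \{V\}$.
A \emph{part} is a member of some~$\Pc_i$; there are $2n-1$ parts.
Two distinct parts of $\Pc_i$ are \emph{black neighbors} if $G$ has all possible edges between them, and \emph{red neighbors} if $G$ has some of these edges but not all.
The \emph{red graph} $R_i$ has vertex set $\Pc_i$ and joins the red neighbors.
For a graph parameter $p$, the sequence \emph{witnesses} $p^\downarrow(G) \le t$ if $p(R_i) \le t$ for all $i$.
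The \emph{reduced} parameter $p^\downarrow(G)$ is the least $t$ that has a witness.

\subsection{Component max-leaf and regions}

The \emph{component max-leaf} $\cml(R)$ of a graph $R$ is the largest number of leaves in a spanning tree of a component of $R$, where a one-vertex tree has one leaf.

Given a contraction sequence, a \emph{region} is a component of $G[\bigcup \Cc]$, where $\Cc \subseteq \Pc_i$ is connected in $R_i$ for some~$i$.
Taking $i=1$ shows that the components of $G$ are regions.

\begin{lemma}\label{lem:leaves}
If $\cml(R) \le t$, then every connected set $\Cc$ of $R$ satisfies $|N_R(\Cc)| \le t$.
Consequently, given a witness of $\rcml(G) \le t$, all the regions can be listed in time $n^{O(t)}$.
\end{lemma}

\begin{proof}
Attach each vertex of $N_R(\Cc)$ as a leaf to a spanning tree of $R[\Cc]$.
Then add pendant vertices until the tree spans a component of $R$.
This never decreases the number of leaves, so $|N_R(\Cc)| \le t$.
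As $\Cc$ is a component of $R - N_R(\Cc)$, we find all the connected sets of $R_i$ by deleting at most $t$ vertices in every possible way.
\end{proof}

\section{Algorithms via heavy parts}\label{sec:algo}

In this section, we fix a contraction sequence witnessing $\rcml(G) \le t$ and an integer $\alpha \ge 1$.

\subsection{Heavy parts}

Let $S \subseteq V$ be such that $G[S]$ has maximum degree at most $\alpha$.
A part is \emph{heavy} if it contains more than $\alpha$ vertices of $S$, and \emph{light} otherwise.
Let $H_0 = V$, and for $1 \le i \le n$ let $H_i$ be the union of the heavy parts of $\Pc_i$.
A part containing a heavy part is heavy, and singletons are light, so
\[ V = H_0 \supseteq H_1 \supseteq \dots \supseteq H_n = \emptyset. \]
An \emph{$S$-region} is a component of some $G[H_i]$.
In particular, the components of $G$ are $S$-regions.

\begin{lemma}\label{lem:heavy}
The following hold for every $S$-region $X$.
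\begin{enumerate}
\item[(1)] $X$ is a region, and $|S \cap N(X)| \le t\alpha$.
\item[(2)] Some part $Z$ meeting $X$ is such that $|S \cap Z| \le 2\alpha$ and every component of $G[X \setminus Z]$ is an $S$-region.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the largest $i$ such that $X$ is a component of $G[H_i]$, and note that $i<n$.

(1) This is clear if $i = 0$, so let $i \ge 1$.
A black neighbor of a heavy part contains no vertex of $S$, as such a vertex would have more than $\alpha$ neighbors in $S$.
In particular, no two heavy parts are black neighbors.
Since $X$ is connected, the set $\Cc$ of parts of $\Pc_i$ meeting $X$ is therefore connected in $R_i$.
As $X \subseteq \bigcup \Cc \subseteq H_i$, the set $X$ is a component of $G[\bigcup \Cc]$, hence a region.

A vertex of $S \cap N(X)$ lies outside $H_i$, so its part in $\Pc_i$ is light.
That part is a neighbor of a member of $\Cc$, and it is a red one because it meets $S$.
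By Lemma~\ref{lem:leaves} there are at most $t$ such parts, and each has at most $\alpha$ vertices of $S$.

(2) Let $Z = H_i \setminus H_{i+1}$.
The components of $G[X \setminus Z]$ are components of $G[H_{i+1}]$, and $Z$ meets $X$ by the choice of $i$.
If $i = 0$, then $Z = V$ is a light part.
Otherwise, $\Pc_{i+1}$ arises from $\Pc_i$ by splitting one part $P$ in two, and $Z$ is the union of the light ones among these two halves.
Thus $Z$ is either a light half, or $P$ itself with both halves light.
\end{proof}

\subsection{The dynamic program}

A \emph{labeling instance} on $G$ consists of a finite set $\Sigma$ of labels with a special \emph{blank} label $\bot$, a list $L(v) \subseteq \Sigma$ for each vertex $v$, and a set of allowed pairs of labels for the ends of each edge.
A \emph{labeling} of $X \subseteq V$ gives each $v \in X$ a label from $L(v)$.
Its \emph{support} is the set of its non-blank vertices, and its \emph{size} is the size of its support.
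It \emph{satisfies} an edge if the two ends receive an allowed pair.
A \emph{solution} is a labeling of $V$ satisfying all the edges.

\begin{theorem}\label{thm:labeling}
Consider a labeling instance in which the support of every solution induces a subgraph of maximum degree at most $\alpha$.
Given a witness of $\rcml(G) \le t$, one can find a solution of maximum size, or report that there is none, in time $(n|\Sigma|)^{O(t\alpha)}$.
\end{theorem}

\begin{proof}
A \emph{state} is a pair $(X,\varphi)$, where $X$ is a region and $\varphi$ is a labeling of $N(X)$ of size at most $t\alpha$.
A labeling $\mu$ of $X$ \emph{fits} $\varphi$ if $\varphi \cup \mu$ satisfies every edge with an end in $X$.
We process the states by increasing $|X|$.
The table entry $T[X,\varphi]$ is either a labeling of $X$ that fits $\varphi$, or undefined.
Entries for pairs that are not states are undefined.

To compute $T[X,\varphi]$, try every part $Z$ meeting $X$ and every labeling $\psi$ of $X \cap Z$ of size at most~$2\alpha$.
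Each component $Y$ of $G[X \setminus Z]$ has $N(Y) \subseteq N(X) \cup (X \cap Z)$, so $\varphi \cup \psi$ labels $N(Y)$.
Form the candidate
\begin{equation}\label{eq:rec}
\mu \;=\; \psi \,\cup\, \bigcup_{Y} T\big[Y,\ (\varphi \cup \psi)|_{N(Y)}\big],
\end{equation}
provided that all these entries are defined.
Store a largest candidate that fits $\varphi$, if there is one.
Finally, output the union of the entries $T[X,\emptyset]$ over the components $X$ of $G$, or report that there is no solution if one of them is undefined.
By Lemma~\ref{lem:leaves}, there are $(n|\Sigma|)^{O(t\alpha)}$ states.
Each has $(n|\Sigma|)^{O(\alpha)}$ candidates, which gives the running time.

Any labeling that is output is a solution.
Now let $\lambda$ be a solution of maximum size, with support $S$.
It suffices to show, by induction on $|X|$, that
\begin{center}
for every $S$-region $X$, the entry $T[X,\lambda|_{N(X)}]$ is defined and has size at least $|S \cap X|$.
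\end{center}
By Lemma~\ref{lem:heavy}(1), the pair $(X,\lambda|_{N(X)})$ is a state.
Take $Z$ from Lemma~\ref{lem:heavy}(2), and $\psi = \lambda|_{X \cap Z}$.
By induction, the entry for each $Y$ in~\eqref{eq:rec} is defined and has size at least $|S \cap Y|$.
So the candidate $\mu$ exists and has size at least $|S \cap X|$.
It also fits $\lambda|_{N(X)}$.
Indeed, an edge with an end in some $Y$ is satisfied because the entry for $Y$ fits.
Any other edge with an end in $X$ has both ends labeled as in $\lambda$.
\end{proof}

\subsection{\texorpdfstring{\textsc{$\sigma$-Neighborhood}}{Sigma-Neighborhood} and \textsc{Induced Disjoint Paths}}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The labels are $\bot$ and the subsets of $V$ of size at most $\alpha$ (the empty set is not blank), so $|\Sigma| = n^{O(\alpha)}$.
The list of $v$ consists of $\bot$ and the sets $A \subseteq N(v)$ with $|A| \in \sigma$.
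An edge $uv$ is satisfied if the following holds, also with $u$ and $v$ exchanged:
\begin{equation}\label{eq:edge}
\text{if $u$ is not blank, then its set contains $v$ if and only if $v$ is not blank.}
\end{equation}
A labeling of $V$ with support $S$ is thus a solution exactly when each $u \in S$ carries the set $N(u) \cap S$.
Hence the supports of the solutions are the feasible sets of \textsc{$\sigma$-Neighborhood}.
Theorem~\ref{thm:labeling} finds a largest one in time $n^{O(t\alpha^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idp}]
We reject if two of the pairs share a vertex, so $\ell \le n$.
The labels are $\bot$ and the pairs $(A,j)$, with a set $A \subseteq V$ of size at most $2$ and an index $1 \le j \le \ell$.
Thus $|\Sigma| = O(n^3)$.
A terminal $v \in \{x_j,y_j\}$ must take a label $(A,j)$ with $A \subseteq N(v)$ and $|A| = |\{x_j,y_j\}|-1$.
Any other vertex $v$ takes $\bot$, or any $(A,j)$ with $A \subseteq N(v)$ and $|A| = 2$.
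An edge is satisfied if~\eqref{eq:edge} holds in both directions, and its ends have the same index when neither is blank.

A family of paths as required clearly gives a solution.
Conversely, let $S$ be the support of a solution.
Then $G[S]$ has maximum degree at most $2$, its vertices of degree less than $2$ are the terminals, and the index is constant on each component.
The component of $x_j$ is therefore an $(x_j,y_j)$-path.
Being distinct components of $G[S]$, these paths are induced and disjoint, with no edge between them.
We conclude by Theorem~\ref{thm:labeling} with $\alpha = 2$.
\end{proof}

This completes the proof of the two theorems.
We add that the square in $n^{O(t\alpha^2)}$ only comes from storing neighbors by name.
Storing their number removes it, at the cost of one merging step.

\begin{proposition}
The running time in Theorem~\ref{thm:sigma} can be improved to $n^{O(t\alpha)}$.
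\end{proposition}

\begin{proof}
We may assume that $\alpha \le n$.
A state is now a region $X$, a set $B \subseteq N(X)$ of size at most $t\alpha$, and a map $\eta \colon B \to \{0,\dots,\alpha\}$.
A set $I \subseteq X$ fits it if $|N(v) \cap (I \cup B)| \in \sigma$ for all $v \in I$, and $|N(b) \cap I| = \eta(b)$ for all $b \in B$.
In place of $\psi$, we try each $U \subseteq X \cap Z$ of size at most $2\alpha$, and we set $W = B \cup U$.
A candidate is the union of $U$ and of one defined entry $T[Y, W \cap N(Y), \eta_Y]$ for each component $Y$ of $G[X \setminus Z]$.

Extend each $\eta_Y$ to $W$ by zeros.
Whether the candidate fits depends only on $\sum_Y \eta_Y$, and this sum must lie in $\{0,\dots,\alpha\}^W$.
So we find a largest fitting candidate by scanning the components and keeping a largest union for each partial sum in this range.
There are $n^{O(t\alpha)}$ states and partial sums.
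For an optimal set $S$, the induction of Theorem~\ref{thm:labeling} applies with $B = S \cap N(X)$, $\eta(b) = |N(b) \cap S \cap X|$, and $U = S \cap X \cap Z$.
\end{proof}

\section{Collapses in sparse classes}\label{sec:sparse}

\subsection{Bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $G[S]$ have maximum degree at most $\Delta$, and apply Lemma~\ref{lem:heavy} with $\alpha = \Delta$.
We show by induction that, for every $S$-region $X$, the graph $G[S \cap N[X]]$ has a tree decomposition with bags of size at most $(t+2)\Delta$ whose root bag contains $S \cap N(X)$.
Take $Z$ from Lemma~\ref{lem:heavy}(2), and let the root bag be $S \cap (N(X) \cup (X \cap Z))$.
It has size at most $t\Delta + 2\Delta$.
It contains $S \cap N(Y)$ for each component $Y$ of $G[X \setminus Z]$, so we can attach to it the root of the decomposition for $Y$.
The theorem follows by letting $X$ range over the components of $G$.
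\end{proof}

As in~\cite[Theorem 1.1]{BCDGK}, it follows that a class of planar graphs has bounded $\rcml$ exactly when it has bounded treewidth.
Indeed, for every $k$, a planar graph of large enough treewidth has an induced subgraph that is a subdivided $k \times k$ wall or the line graph of one~\cite[Theorem 1.1]{AAKST}.
These graphs have maximum degree at most $4$, and their treewidth tends to infinity with $k$.
Conversely, graphs of bounded treewidth have bounded clique-width, hence contraction sequences with red components of bounded size~\cite{tww6}.

\subsection{Weakly sparse classes}

The \emph{cutwidth} of a graph is the least $c$ such that, in some ordering of the vertices, at most $c$ edges leave each prefix.
A \emph{balanced separator} of an $m$-vertex graph is a vertex set whose removal leaves components of size at most $2m/3$.
Dvo\v{r}\'ak and Norin~\cite{DN} proved that a subgraph-closed class has polynomial expansion if, for some $\beta<1$, its $m$-vertex graphs have balanced separators of size $O(m^\beta)$.
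Theorem~\ref{thm:ws} thus follows from the next two lemmas.
The cutwidth bound in the first is folklore, and is also proved in~\cite[Section~4.2]{BCDGK}.
The second uses the standard ball-growing method, which is applied to large parts in a different way in~\cite[Section~3.2]{BCDGK}.

\begin{lemma}
If a graph has component max-leaf or cutwidth at most $c$, then each of its balls of radius $r$ has at most $(2r+1)^c$ vertices.
\end{lemma}

\begin{proof}
For component max-leaf, Lemma~\ref{lem:leaves} gives the bound $1+cr$.
For cutwidth, the ball is spanned by a tree of diameter at most $2r$ and cutwidth at most $c$.
We bound the size of such a tree by induction on $c$; it is a single vertex if $c=0$.
Otherwise, delete the edges of the path between the first and last vertices of an optimal ordering.
This leaves at most $2r+1$ subtrees, each of cutwidth at most $c-1$.
\end{proof}

\begin{lemma}
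Fix positive integers $c$ and $s$.
Suppose that $G$ has no $K_{s,s}$ subgraph, and has a contraction sequence in which every red ball of any radius $r$ has at most $(2r+1)^c$ parts.
Then every $m$-vertex subgraph of $G$ has a balanced separator of size $O(m^{1-1/(2c+2)} \log m)$.
\end{lemma}

\begin{proof}
Let $r = \lceil m^{1/(2c+2)} \rceil$ and $b = (2r+1)^c$.
We may assume that $m$ is large, so that $rb \ge s$ and $2rb^2 \le 2m/3$.
Set $\varepsilon = (2b)^{1/r} - 1 + 3^c s/r$, which is $O(\log r / r)$.
We claim that every $W \subseteq V$ with $|W| \ge rb$ contains a nonempty set $Y$ with $|Y| \le 2rb^2$ and $|N(Y) \cap W| \le \varepsilon |Y|$.

Take the largest $i$ such that some $P \in \Pc_i$ has at least $rb$ vertices of $W$.
Every part of $\Pc_i$ then has at most $2rb$ vertices of $W$.
Call a part \emph{large} if it has at least $s$ vertices of $W$.
For $0 \le j \le r$, let $\Bc_j$ be the ball of radius $j$ around $P$ in the subgraph of $R_i$ induced by the large parts, and let $Y_j = W \cap \bigcup \Bc_j$.
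Then $|\Bc_j| \le b$ and $rb \le |Y_j| \le 2rb^2$, so some $j<r$ satisfies $|Y_{j+1}| \le (2b)^{1/r} |Y_j|$.

A vertex of $N(Y_j) \cap W$ outside $Y_{j+1}$ lies either in a black neighbor of a member of $\Bc_j$, or in a red neighbor that is not large.
The black neighbors of a large part have fewer than $s$ vertices in total, and a part has fewer than $3^c$ red neighbors.
So there are at most $3^c s b \le 3^c s |Y_j|/r$ such vertices, and $Y = Y_j$ proves the claim.

Now start with $W$ equal to the vertex set of the subgraph.
While $|W| \ge rb$, take $Y$ as in the claim, add $N(Y) \cap W$ to the separator, and remove $N[Y]$ from $W$.
The sets $Y$ are disjoint, so the separator has size at most $\varepsilon m$.
Each remaining component lies in one set $Y$ or in the final $W$, hence has at most $2rb^2$ vertices.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:labeling} handles every problem expressible by edge constraints whose solutions induce subgraphs of bounded degree.
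Its proof also works with vertex weights, after replacing the size of a labeling by the weight of its support.
The degree assumption cannot be dropped unless $\mathrm{P} = \mathrm{NP}$: Bonnet and Chang~\cite{BC-hard} showed that \textsc{3-Coloring} is NP-complete on graphs given with a witness of $\rcml \le 3$.
They proved the same for \textsc{Feedback Vertex Set}, so there is no analogous algorithm for induced forests either.

The exponent of our algorithm grows with $t$ because we list the regions and guess the solution on their neighborhoods.
We do not know whether \textsc{Maximum Independent Set} can be solved in time $f(t) \cdot n^{O(1)}$ when a witness is given.
Our proof also needs the witness, and does not bear on the question, raised in~\cite{BCDGK}, of computing an approximate one.

\end{document}
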